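# Global regularity and large time behavior for primitive equations with an elastic free boundary and large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional viscous primitive equations in a horizontally periodic layer. The upper boundary moves freely and carries mass and bending stiffness, but no damping. The fluid may either slip freely along it or adhere to it. For initial data of any size, we prove that a unique strong solution exists and stays regular unless the free boundary touches the bottom. Contact is excluded when the energy lies below an explicit threshold that does not depend on the viscosity. The solution is then global and converges exponentially to rest. This extends the theorem of Cao and Titi to a free boundary problem.

**AMS Subject Classification:** 35Q35, 35R35, 35B65, 74F10, 86A05

## 1 Introduction

The primitive equations describe oceanic and atmospheric flows whose horizontal extent is much larger than their depth. They arise from the Navier–Stokes equations when the vertical momentum balance is replaced by the hydrostatic one. For a homogeneous fluid they read

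$$
\begin{cases}
\partial_tv+v\cdot\nabla_*v+w\partial_zv-\nu\Delta v+\nabla_*P+fv^\perp=0,\\
\partial_zP=0,\\
\nabla_*\cdot v+\partial_zw=0.
\end{cases}\tag{1.1}
$$

Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $v^\perp=(-v^2,v^1)$, and $P$ is the deviation of the pressure from its value at rest. The viscosity $\nu$ is positive and $f\in\mathbb R$ is the Coriolis parameter. The operators $\nabla_*,\Delta_*$ act in the horizontal variable $x=(x_1,x_2)$, and $\nabla,\Delta$ act in $(x,z)$.

The mathematical theory of (1.1) was founded by Lions, Temam and Wang [18]. Its central result, due to Cao and Titi [4] and, by another method, Kobelkov [13], is that strong solutions in three dimensions are global for data of any size. Kukavica and Ziane [14] treated no-slip conditions and an uneven bottom, and Hieber and Kashiwabara [8] developed an $L^p$ theory. In these works the fluid is confined under a rigid lid.

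Much less is known when the upper boundary moves. Local solutions were constructed by Honda and Tani [10] in the viscous case, and by Ignatova, Kukavica and Ziane [11] for analytic data in the inviscid case. Li and Liang [16] proved global existence and decay for a stress-free surface under gravity, for data close to rest. Hieber, Kukavica, Tuffaha and Xu [9] then coupled (1.1) to an undamped elastic plate, as a model of an ocean under an ice sheet. They derived local-in-time a-priori estimates and left the construction of solutions to future work.

For the Navier–Stokes equations under an elastic boundary, global strong solutions with large data are known in two dimensions, by Grandmont and Hillairet [7], Schwarzacher and Su [20] and Liu [19]. In three dimensions the known strong solutions are local in time or small; see for instance [1, 3].

The natural question is whether large-data regularity in three dimensions survives when the rigid lid is replaced by a free boundary. We show that it does, for as long as the depth stays positive, if the boundary has mass and bending stiffness. We treat both the stress-free condition of [16] and the no-slip condition of [9]. To our knowledge, this is the first large-data regularity theorem for the three-dimensional primitive equations with a free boundary.

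### 1.1 The free boundary value problem

Let $\Gamma=\mathbb R^2/\mathbb Z^2$ and $b>0$. The fluid occupies

$$\Omega_t=\{(x,z):x\in\Gamma,\ 0<z<h(t,x)\},\qquad h=b+\zeta,\qquad \int_\Gamma\zeta\,dx=0.$$

We impose

$$v=w=0\ \text{ on }z=0,\qquad \partial_t\zeta+v\cdot\nabla_*\zeta=w\ \text{ on }z=h,\tag{1.2}$$

and one of the following two conditions on $z=h$:

$$\textbf{(S)}\quad \partial_zv-\nabla_*h\cdot\nabla_*v=0,\qquad\qquad\textbf{(N)}\quad v=0.$$

The surface is driven by the pressure:

$$m\partial_t^2\zeta+L\zeta=P,\qquad L=\beta\Delta_*^2-\sigma\Delta_*+g,\qquad m,\beta>0,\quad\sigma,g\ge0.\tag{1.3}$$

The system of [9] is case (N) with $m=\beta=\nu=1$ and $\sigma=g=f=0$. The system of [16] is case (S) with the mass, stiffness and tension of the surface removed.

We flatten the domain to $\Omega=\Gamma\times(0,1)$ by $y=z/h$, and denote a function and its pull-back by the same letter. Derivatives at fixed $y$ carry a bar:

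$$\bar\partial_t=\partial_t+y\,\partial_th\,\partial_z,\qquad\bar\nabla_*=\nabla_*+y\nabla_*h\,\partial_z,\qquad\partial_y=h\partial_z,\qquad \bar\nabla=(\bar\nabla_*,\partial_y).$$

The traces of $\phi$ on the top and on the bottom are $\phi^+$ and $\phi^-$. Put

$$u=\partial_zv,\qquad q=\int_0^hv\,dz,\qquad\Psi=h\Big(\int_0^yv\,dy'-y\int_0^1v\,dy'\Big),\qquad W=-\bar\nabla_*\cdot\Psi.\tag{1.4}$$

Both $\Psi$ and $W$ vanish at $y=0$ and $y=1$. With $w=-\int_0^z\nabla_*\cdot v\,dz'$, the kinematic condition is equivalent to the first equation in

$$\partial_t\zeta+\nabla_*\cdot q=0,\qquad \partial_th+\bar\nabla_*\cdot(hv)+\partial_yW=0,\tag{1.5}$$

and the second follows from the first. Moreover $W=w-y(\partial_th+v\cdot\nabla_*h)$, since both sides vanish at $y=0$ and have the same $y$-derivative. Hence

$$D_t:=\partial_t+v\cdot\nabla_*+w\partial_z=\bar\partial_t+v\cdot\bar\nabla_*+W\partial_z,\qquad\frac d{dt}\int_{\Omega_t}\phi=\int_{\Omega_t}D_t\phi.$$

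Integrating the momentum equation over $0<z<h$ gives

$$\partial_tq-\nu\Delta_*q+h\nabla_*P=F:=F_1+F_2,\tag{1.6}$$

where

$$F_1=\nu\tau-\nabla_*\cdot R-fq^\perp,\qquad F_2=-\nu\sum_{i=1}^2\partial_i(\partial_ih\,v^+),\qquad R=\int_0^hv\otimes v\,dz.\tag{1.7}$$

The wall stress $\tau$ equals $-u^-$ in case (S) and $(1+|\nabla_*h|^2)u^+-u^-$ in case (N). We take the divergence of (1.6), use (1.5), and eliminate $\partial_t^2\zeta$ by (1.3). This gives

$$\mathcal A_hP:=m^{-1}P-\nabla_*\cdot(h\nabla_*P)=m^{-1}L\zeta+\nu\Delta_*\partial_t\zeta-\nabla_*\cdot F.\tag{1.8}$$

### 1.2 Main results

Initial data $(v_0,\zeta_0)$ are called *admissible* if:

- $\zeta_0\in H^3(\Gamma)$ has mean zero and $h_0=b+\zeta_0>0$;
- $v_0\in H^1(\Omega_0)$ vanishes on the bottom, and also on the top in case (N);
- $\zeta_1:=-\nabla_*\cdot\int_0^{h_0}v_0\,dz$ belongs to $H^1(\Gamma)$.

By (1.5), $\zeta_1$ is the initial value of $\partial_t\zeta$. A *strong solution* on $[0,T]$ is a solution of (1.1)–(1.3) with (S) or (N) such that $h>0$, $P\in L^2(0,T;H^1(\Gamma))$ and

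$$
\begin{aligned}
v&\in\mathbb E_T:=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega)),\\
\zeta&\in\mathbb Z_T:=C([0,T];H^3(\Gamma))\cap C^1([0,T];H^1(\Gamma)).
\end{aligned}
$$

On a half-open interval we require this on every compact subinterval. The energy and dissipation are

$$E=\frac12\int_{\Omega_t}|v|^2+\frac m2\int_\Gamma|\partial_t\zeta|^2+\frac12\langle L\zeta,\zeta\rangle,\qquad D=\int_{\Omega_t}|\nabla v|^2.$$

Multiplying the momentum equation by $v$ and using (1.5) and (1.3), we get

$$E'+\nu D=0.\tag{1.9}$$

**Theorem 1.1 (Regularity up to contact).** *In both cases (S) and (N), every admissible initial datum, of any size, generates a unique maximal strong solution on an interval $[0,T^*)$. Either $T^*=\infty$, or*

$$\lim_{t\uparrow T^*}\ \min_{x\in\Gamma}h(t,x)=0.$$

**Theorem 1.2 (Global existence and decay).** *Let*

$$E_*=\frac{b^2}2\Bigg(\sum_{k\in2\pi\mathbb Z^2\setminus\{0\}}\frac1{\beta|k|^4+\sigma|k|^2+g}\Bigg)^{-1}.$$

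*If the data are admissible and $E(0)<E_*$, then $T^*=\infty$ and $h\ge b\big(1-\sqrt{E(0)/E_*}\big)$. Moreover, there are $C,\gamma>0$, depending on the parameters and the data, such that*

$$\|v(t)\|_{H^1(\Omega)}+\|\zeta(t)\|_{H^3(\Gamma)}+\|\partial_t\zeta(t)\|_{H^1(\Gamma)}\le Ce^{-\gamma t},\qquad t\ge0.\tag{1.10}$$

*More generally, every maximal solution with $\inf_{[0,T^*)\times\Gamma}h>0$ is global and satisfies (1.10).*

**Remark 1.1.** The number $E_*$ is exactly the least potential energy $\frac12\langle L\zeta,\zeta\rangle$ of a mean-zero surface touching the bottom. The condition $E(0)<E_*$ is therefore not perturbative. It allows any viscosity $\nu>0$, arbitrarily steep initial surfaces, and arbitrarily large initial velocities in $H^1$.

**Remark 1.2.** Our proof needs both $m>0$ and $\beta>0$, so it does not cover the pure gravity model of [16]. We do not decide whether contact can occur when $E(0)\ge E_*$.

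**Difficulties and ideas.** Under a rigid lid, one combines an $L^p$ estimate of $v$ with an estimate of $\partial_zv$, using that the pressure is two-dimensional [4, 14]. We follow this scheme, in a form close to that of [8]. The moving boundary adds three difficulties.

First, the plate does not smooth, and the energy does not bound its slope. We show that only one term in the estimates is critical, and that it carries the square of the maximal slope. By the Brezis–Gallouët inequality [2] this costs one logarithm, which Gronwall's inequality turns into a small power of a higher norm of the plate. All other terms leave a power to spare.

Second, $\partial_zv$ satisfies no simple boundary condition on a curved surface. In case (N), an identity reduces the boundary term to a curvature term. In case (S), we use a weight that vanishes on the surface.

Third, the weighted estimate does not by itself control $w\partial_zv$ near the surface. For this we prove an $L^4$ estimate of the conormal derivative $y(1-y)\partial_zv$, whose equation contains no pressure.

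Two devices come from [16] and are used for the decay: a damped equation for the surface, obtained by vertical integration, and a test function cut off in $z$. An elliptic equation for the pressure, different from (1.8), is used in [9].

Section 2 contains the a-priori estimates and the proof of Theorem 1.1. Section 3 proves Theorem 1.2. The appendix contains the local theory and the analytic tools.

**Notations.** The norms of $L^2(\Omega_t)$ and $L^p(\Omega_t)$ are $\|\cdot\|$ and $\|\cdot\|_{L^p}$. The norm of $H^r(\Omega)$ is $\|\cdot\|_r$. The norms of $H^r(\Gamma)$ and $L^p(\Gamma)$ are $|\cdot|_r$ and $|\cdot|_{L^p}$. Integrals over $\Omega$ are taken with respect to $dx\,dy$. Repeated indices are summed.

## 2 A-priori estimates

In this section $(v,\zeta,P)$ is a strong solution on $[0,T)$, $T\le\infty$, with

$$h\ge h_*>0.\tag{2.1}$$

**Theorem 2.1.** *If (2.1) holds and $T<\infty$, then $v\in\mathbb E_T$ and $P\in L^2(0,T;H^1(\Gamma))$.*

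We first deduce Theorem 1.1.

**Proof of Theorem 1.1.** Proposition 4.1 gives a unique maximal solution. Suppose $T^*<\infty$. By (1.9), $\zeta$ is bounded in $H^2$ and Lipschitz in time with values in $L^2$. Hence $h$ is uniformly continuous, and $\min_xh$ has a limit at $T^*$.

If this limit is positive, Theorem 2.1 applies. Then $v(t)$ converges in $H^1(\Omega)$ as $t\uparrow T^*$. By Duhamel's formula for (1.3), $(\zeta,\partial_t\zeta)$ converges in $H^3\times H^1$. The limit is admissible by (1.5), so Proposition 4.1 extends the solution past $T^*$. This is a contradiction. ∎

Unless stated otherwise, the constants $C,c>0$ depend only on the parameters, $E(0)$ and $h_*$. By (1.9),

$$\|v\|+|\zeta|_2+|\partial_t\zeta|_0+|h|_{L^\infty}+\int_0^TD\,dt\le C.\tag{2.2}$$

In particular, $L^p$ norms on $\Omega_t$ and on $\Omega$ are equivalent. We set

$$(s,\omega)=(\tfrac12,\,1-y)\ \text{ in case (S)},\qquad(s,\omega)=(\tfrac34,\,1)\ \text{ in case (N)},$$

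and define

$$
\begin{gathered}
\xi=\omega u,\qquad A=\big\||v|\nabla v\big\|^2,\qquad B=\|\nabla\xi\|^2,\\
M=1+|\nabla_*h|_{L^\infty},\qquad K=1+|\zeta|_{2+s}+|\partial_t\zeta|_s.
\end{gathered}
$$

We have $|\bar\nabla\phi|\le CM|\nabla\phi|$ for every $\phi$. By Lemma 4.1(b),

$$M^2\le C\log(e+K).\tag{2.3}$$

### 2.1 Estimates of the vertical integrals and of the pressure

Define

$$\rho=\Big(\int_0^h|v|^2dz\Big)^{1/2},\qquad Q=\int_0^h|v|^2v\,dz,\qquad Q_0=\int_0^h|v|^3dz.$$

**Lemma 2.1.** *We have*

$$|\rho|_{L^8}^2+|\partial_t\zeta|_0^2+\|v\|_{L^4}^2\le CD,\qquad\|v\|_{L^4}^4+|v^+|_{L^4}^4\le CA,\tag{2.4}$$

$$|Q_0|_0\le CM\min\{\|v\|_{L^4}^2D^{1/2},\,A^{1/2}\},\qquad|Q|_{1/2}\le CM|\rho|_{L^4}A^{1/2},\tag{2.5}$$

$$|R|_{3/4}\le CMD,\qquad|\nabla_*R|_0^2\le C(A+M^8D).\tag{2.6}$$

*Proof.* Since $v^-=0$, for $k\ge2$ we have

$$\sup_z|v|^k\le k\int_0^h|v|^{k-1}|u|\,dz.\tag{2.7}$$

Let $\Phi$ be a $C^1$ function, homogeneous of degree $k$. Then $\nabla_*\int_0^h\Phi(v)dz=\int_0^h\nabla_*\Phi(v)dz+\Phi(v^+)\nabla_*h$, so

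$$\Big|\int_0^h\Phi(v)dz\Big|+\Big|\nabla_*\int_0^h\Phi(v)dz\Big|\le C(1+|\nabla_*h|)\int_0^h|v|^{k-1}|\nabla v|\,dz.\tag{2.8}$$

For $\Phi=|v|^2$ this gives $\rho+|\nabla_*\rho|\le C(1+|\nabla_*h|)(\int_0^h|\nabla v|^2dz)^{1/2}$. As $\nabla_*h$ is bounded in $L^8$ by (2.2),

$$|\rho|_{L^8}\le C|\rho|_{W^{1,8/5}}\le CD^{1/2},\qquad|\rho|_{L^4}^2\le C|\rho|_0|\rho|_1\le CMD^{1/2}.\tag{2.9}$$

By (2.7), $\sup_z|v|^2\le2\rho\,(\int_0^h|u|^2dz)^{1/2}$. Hence

$$|v^+|_{L^3}^2\le2|\rho|_{L^6}\|u\|\le CD,\qquad\|v\|_{L^4}^4\le\int_\Gamma\rho^2\sup_z|v|^2\le2|\rho|_{L^6}^3\|u\|\le CD^2.$$

The bound on $\partial_t\zeta=-\int_0^h\nabla_*\cdot v\,dz-v^+\cdot\nabla_*h$ follows. Taking $k=4$ in (2.7) gives

$$\int_\Gamma\sup_z|v|^4\le4\|v\|_{L^4}^2A^{1/2},\tag{2.10}$$

which completes the proof of (2.4).

The bounds (2.5) and the first bound in (2.6) follow from (2.8) and Hölder's inequality. They use the embeddings $W^{1,1}\subset L^2$, $W^{1,4/3}\subset H^{1/2}$ and $W^{1,8/5}\subset H^{3/4}$, respectively.

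Finally, (2.10) gives

$$|\nabla_*R|_0^2\le CA+CM^2|v^+|_{L^4}^4\le CA+CM^4\|v\|_{L^4}^4.$$

By (2.9) and (2.10),

$$\|v\|_{L^4}^4\le\int_\Gamma\rho^2\sup_z|v|^2\le CMD^{1/2}\|v\|_{L^4}A^{1/4}.$$

Thus $M^4\|v\|_{L^4}^4\le CM^{16/3}D^{2/3}A^{1/3}\le A+CM^8D$. ∎

Write $P=P_1+P_2$, where $\mathcal A_hP_1=-\nabla_*\cdot F_1$.

**Lemma 2.2.** *We have*

$$\|\xi\|_1\le CMB^{1/2},\qquad|\tau|_0^2\le CM^4(DB)^{1/2},\tag{2.11}$$

$$|P_1|_1^2\le C(A+M^8D+|\tau|_0^2),\qquad|P_2|_s\le C(K+M^2D^{1/2}),\tag{2.12}$$

$$|F|_{s-1}\le C\big(M^2(1+D)+|\tau|_0\big),\tag{2.13}$$

$$|P|_r\le C(|\zeta|_{2+r}+|\partial_t\zeta|_r+|F|_{r-1})\qquad(0\le r\le1).\tag{2.14}$$

*Proof.* Each component of $\xi$ vanishes somewhere on almost every vertical segment. Indeed, $\xi^+=0$ in case (S), and $\int_0^h\xi\,dz=0$ in case (N). Hence $\sup_z|\xi|^2\le2\int_0^h|\xi||\partial_z\xi|dz$, and (2.11) follows.

In case (N), $F_2=0$. In case (S), Lemma 4.1(c) and the trace theorem give

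$$|F_2|_{-1/2}\le C|\nabla_*h\otimes v^+|_{1/2}\le CM\|v\|_1\le CM^2D^{1/2}.$$

The remaining bounds now follow from (1.7), (1.8), (2.6) and Lemma 4.2(a). ∎

### 2.2 The $L^4$ estimate

**Proposition 2.1.** *We have*

$$\frac d{dt}\|v\|_{L^4}^4+\nu A\le CM^2D\|v\|_{L^4}^4+C|\tau|_0^2+CM^{12}K^2D.\tag{2.15}$$

*Proof.* Multiply the momentum equation by $|v|^2v$ and integrate. There are no boundary terms in either case. As $P$ does not depend on $z$,

$$\frac14\frac d{dt}\|v\|_{L^4}^4+\nu A\le-\int_\Gamma\nabla_*P\cdot Q\le|P_1|_1|Q_0|_0+C|P_2|_{1/2}|Q|_{1/2}.$$

By (2.5) and (2.12), the first term on the right is at most

$$\frac\nu4(A+M^8D+|\tau|_0^2)+CM^2D\|v\|_{L^4}^4,$$

and the second is at most

$$\frac\nu4A+CM^2K^2|\rho|_{L^4}^2+CM^6D|\rho|_{L^4}^2.$$

We use $|\rho|_{L^4}^2\le CD$ in the middle term and $|\rho|_{L^4}\le C\|v\|_{L^4}$ in the last. Since $M^6\|v\|_{L^4}^2\le\|v\|_{L^4}^4+M^{12}$, (2.15) follows. ∎

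### 2.3 Estimate of the vertical shear

**Proposition 2.2.** *We have*

$$\frac d{dt}\|\xi\|^2+\nu B\le CM^{12}\big(A+K^{8/3}(1+D)\big).\tag{2.16}$$

*Proof.* We multiply the momentum equation by $-\partial_z\phi$, where $\phi=\omega^2u$, and integrate over $\Omega_t$. Note that $\partial_z\phi\,dz=\partial_y\phi\,dy$.

The identities (2.17) and (2.18) below use only the Dirichlet conditions on $v$, not the equations. We check them for smooth $v$ and $h$, and they extend to strong solutions by density.

Since $\omega v=0$ at $y=0,1$, the Coriolis term vanishes, and

$$-\int_\Omega\bar\partial_tv\cdot\partial_y\phi=\frac12\frac d{dt}\|\xi\|^2+\frac12\int_\Omega\partial_th\,|\xi|^2.\tag{2.17}$$

For the viscous term, we integrate the identity

$$\partial_i^2v\cdot\partial_z\phi-\partial_iu\cdot\partial_i\phi=\partial_z(\partial_i^2v\cdot\phi)-\partial_i(\partial_iu\cdot\phi)\qquad(i=1,2)$$

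and use $(\Delta_*v)^-=0$. This gives

$$\int_{\Omega_t}\Delta v\cdot\partial_z\phi=\int_{\Omega_t}\nabla u:\nabla\phi+\int_\Gamma(\Delta_*v+\nabla_*h\cdot\nabla_*u)^+\cdot\phi^+.$$

In case (S), $\phi^+=0$ and $\nabla u:\nabla\phi=|\nabla\xi|^2-|\nabla\omega|^2|u|^2$. In case (N), $(\partial_iv)^+=-\partial_ih\,u^+$. Differentiating this along the surface gives $(\Delta_*v+\nabla_*h\cdot\nabla_*u)^+=-\partial_i(\partial_ih\,u^+)$. Therefore

$$\int_{\Omega_t}\Delta v\cdot\partial_z\phi=B-I_0,\qquad I_0=\begin{cases}\big\||\nabla\omega|u\big\|^2&\text{in case (S)},\\[2pt]\frac12\int_\Gamma\Delta_*h\,|u^+|^2&\text{in case (N)}.\end{cases}\tag{2.18}$$

Since $W=0$ at $y=0,1$, the vertical transport term is

$$-\int_\Omega Wu\cdot\partial_y\phi=-\int_\Omega W\omega\omega'|u|^2+\frac12\int_\Omega\partial_yW\,|\xi|^2.$$

Collecting the terms and using (1.5), we obtain

$$\frac12\frac d{dt}\|\xi\|^2+\nu B=\nu I_0+I_1+I_2+I_3,$$

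where

$$
\begin{gathered}
I_1=\int_\Gamma\nabla_*P\cdot(\phi^+-\phi^-),\qquad I_3=\int_\Omega W\omega\omega'|u|^2,\\
I_2=\int_\Omega\big[(v\cdot\bar\nabla_*v)\cdot\partial_y\phi-h(v\cdot\bar\nabla_*\xi)\cdot\xi\big].
\end{gathered}
$$

We estimate these terms one by one, with $\epsilon>0$ small and fixed.

In case (S), $I_0\le CM^2D$. In case (N) we use $H^{3/4}(\Gamma)\subset L^8$ and the trace embedding $H^{5/8}(\Omega)\to H^{1/8}(\Gamma)\subset L^{16/7}$. With (2.11), they give

$$|I_0|\le|\Delta_*h|_{L^8}|u^+|_{L^{16/7}}^2\le CKD^{3/8}(M^2B)^{5/8}\le\epsilon B+CM^4K^{8/3}D.$$

By Lemma 2.2,

$$|I_1|\le C|P|_{1/2}\|\xi\|_1\le\epsilon B+CM^2\big(A+K^2+M^8D+M^4(DB)^{1/2}\big)\le2\epsilon B+CM^{12}(A+K^2+D).$$

Since $\partial_y\phi=\omega\partial_y\xi+\omega'\xi$ and $\|\xi\|\le CB^{1/2}$, we have $|I_2|\le CM(AB)^{1/2}\le\epsilon B+CM^2A$.

The term $I_3$ occurs only in case (S). There we use $W=-\bar\nabla_*\cdot\Psi$ to get

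$$I_3=-2\int_\Omega(\Psi\cdot\bar\nabla_*\xi)\cdot u,\qquad|I_3|\le CM(B\Pi)^{1/2},\qquad\Pi:=\int_\Omega|\Psi|^2|\partial_yv|^2.$$

An integration by parts in $y$ gives

$$\Pi=-\int_\Omega|\Psi|^2v\cdot\partial_y^2v-2\int_\Omega(\Psi\cdot\partial_y\Psi)(v\cdot\partial_yv).$$

We have the pointwise bounds

$$|\Psi|^2\le C\omega\rho^2,\qquad|\partial_y\Psi|\le C(|v|+\rho),\qquad\omega|\partial_y^2v|\le C(|\partial_z\xi|+|u|),\qquad\rho^3\le CQ_0.$$

Hence $\Pi\le C|Q_0|_0(B+D)^{1/2}+C\Pi^{1/2}\|v\|_{L^4}^2$. By (2.4) and (2.5),

$$\Pi\le CMA^{1/2}(B+D)^{1/2}+CA.$$

Thus $|I_3|\le\epsilon B+CM^6(A+D)$. Summing the four estimates proves (2.16). ∎

### 2.4 Estimates of the free surface

We now show that the force exerted on the surface grows less than linearly in $K$.

**Proposition 2.3.** *There is $\eta\in(0,1]$, depending only on the parameters, $E(0)$ and $h_*$, with the following property. Let $I=[t_0,t_1]\subset[0,T)$ satisfy $\int_I(1+D)dt\le\eta$, and let $\kappa\ge e+\sup_IK$. Then*

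$$\sup_I\|v\|_{L^4}^4+\int_I(A+B)\,dt\le C_0\kappa^3,\qquad\int_I|F|_{s-1}\,dt\le C_0\kappa^{4/5},\tag{2.19}$$

*where $C_0$ depends in addition on an upper bound for $D(t_0)$.*

*Proof.* Set

$$\ell=\log\kappa,\qquad X=\sup_I\|v\|_{L^4}^4+\int_IA\,dt,\qquad Y=\int_IB\,dt.$$

These quantities are finite. By (2.3), $M^2\le C\ell$ on $I$. By (2.4), $\|v\|_{L^4}$ and $\|\xi\|$ are at most $C_0$ at $t_0$. By (2.11),

$$\int_I|\tau|_0^2\,dt\le C\ell^2Y^{1/2}.\tag{2.20}$$

The Gronwall factor in (2.15) is $\exp(C\int_IM^2D\,dt)\le\kappa^{C\eta}$. Fix $\eta$ so that $C\eta\le1/3$. Then (2.15) and (2.16) give

$$X\le C_0\ell^6\kappa^{1/3}(Y^{1/2}+\kappa^2),\qquad Y\le C_0\ell^6(X+\kappa^{8/3}).$$

Consequently $Y\le C_0\ell^{12}(\kappa^{1/3}Y^{1/2}+\kappa^{8/3})$. This gives $Y\le C_0\ell^{24}\kappa^{8/3}\le C_0\kappa^3$, and then $X\le C_0\kappa^3$. Finally, (2.13) and (2.20) give

$$\int_I|F|_{s-1}\,dt\le C\ell(1+Y^{1/4})\le C_0\kappa^{4/5}.\qquad∎$$

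### 2.5 Conormal estimate

Let $\chi=y(1-y)$ and $Z=\chi u$. Note that $|Z|\le|\xi|$.

**Proposition 2.4.** *Let $I=[t_0,t_1]\subset[0,T)$ have length at most $1$, and suppose $K+\|v\|_{L^4}\le K_*$ on $I$. Then, with $C$ depending also on $K_*$,*

$$\sup_I\|Z\|_{L^4}^4\le C\Big(\|Z(t_0)\|_{L^4}^4+\int_IA\,dt\Big).\tag{2.21}$$

*Proof.* Now $M\le C$. Differentiating the momentum equation in $z$ removes the pressure. Multiplying the result by $\chi$ gives

$$D_tZ-\nu\Delta Z=-(Z\cdot\nabla_*)v+(\nabla_*\cdot v)Z-fZ^\perp+\frac{\chi'W}{h\chi}Z-\nu\nabla\cdot(u\otimes\nabla\chi)-\nu\nabla\chi\cdot\nabla u.$$

Since $v\in\mathbb E_{t_1}$, we have $Z\in L^2(I;H_0^1(\Omega))\cap H^1(I;H^{-1}(\Omega))$. We may therefore test this equation with $\theta^2Z$, where $\theta=\min\{|Z|,n\}$ and $n\in\mathbb N$. The map $Z\mapsto\theta^2Z$ is Lipschitz. It is the gradient of a function $G_n$ with $\frac14\theta^2|Z|^2\le G_n(Z)\le\frac12\theta^2|Z|^2$. Put

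$$\varphi=\theta Z,\qquad J=\int_{\Omega_t}\theta^2|\nabla Z|^2,\qquad\Theta=\int_{\Omega_t}\theta^2|u|^2.$$

We have

$$\nabla Z:\nabla(\theta^2Z)\ge\theta^2|\nabla Z|^2,\qquad|\nabla(\theta^2Z)|\le3\theta^2|\nabla Z|,\qquad|\nabla\varphi|\le2\theta|\nabla Z|.$$

The Coriolis term contributes nothing. In the other three terms involving $Z$ on the right, we integrate by parts horizontally, using $W=-\bar\nabla_*\cdot\Psi$ in the third. Hardy's inequality gives $\|\Psi/\chi\|_{L^4}\le C\|v\|_{L^4}$. These terms therefore contribute at most

$$C\|v\|_{L^4}\|\varphi\|_{L^4}\|\nabla\varphi\|\le C\|\varphi\|^{1/4}J^{7/8}.$$

Since $\chi\nabla u=\nabla Z-u\otimes\nabla\chi$, the last two terms contribute at most $C(\Theta^{1/2}J^{1/2}+\Theta)$. Hence

$$\frac d{dt}\int_{\Omega_t}G_n(Z)+\frac\nu2J\le C\|\varphi\|^2+C\Theta.\tag{2.22}$$

It remains to bound $\Theta$. The function $\tilde v=v-yv^+$ vanishes at $y=0,1$. We claim that

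$$\int_\Omega\chi^{-2}|\tilde v|^4\le CA.\tag{2.23}$$

For $y<1/2$ we use $|\tilde v|^4\le C(|v|^4+y^4|v^+|^4)$. For $y>1/2$ we use

$$|\tilde v|^4\le C\big(|v-v^+|^4+(1-y)^4|v^+|^4\big),\qquad|v-v^+|^2\le2\big||v|v-|v^+|v^+\big|.$$

Hardy's inequality, applied to $|v|v$ at each end, together with (2.4) proves (2.23).

Since $hu=\partial_y\tilde v+v^+$,

$$\Theta=-\int_\Omega\partial_y(\theta^2u)\cdot\tilde v+\int_\Omega\theta^2u\cdot v^+.$$

We have $|\partial_y(\theta^2u)|\le\chi^{-1}\theta^2(3|\partial_yZ|+|u|)$ and $\chi^{-2}\theta^4\le\theta^2|u|^2$. By Hölder's inequality, (2.23) and (2.4),

$$\Theta\le C(J^{1/2}+\Theta^{1/2})\Theta^{1/4}A^{1/4}.$$

As $\Theta$ is finite, $\Theta\le C(J^{2/3}A^{1/3}+A)$. So (2.22) yields

$$\frac d{dt}\int_{\Omega_t}G_n(Z)\le C\int_{\Omega_t}G_n(Z)+CA,$$

with $C$ independent of $n$. We apply Gronwall's inequality and let $n\to\infty$. ∎

### 2.6 Estimates of highest order

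Let $H=|\zeta|_3^2+|\partial_t\zeta|_1^2$.

**Proposition 2.5.** *Suppose $K+\|v\|_{L^4}+\|Z\|_{L^4}\le K_*$ on an interval. Then on that interval, for every $\epsilon>0$ and with constants depending also on $K_*$,*

$$|F|_0^2\le\epsilon\|v\|_2^2+C_\epsilon D,\tag{2.24}$$

$$D'+c\big(\|v\|_2^2+\|\bar\partial_tv\|^2\big)\le C(1+D)H+CD.\tag{2.25}$$

*Proof.* The bound on $K$ controls $h$ in $W^{2,4}(\Gamma)$. We use $H^{7/4}(\Omega)\subset W^{1,4}(\Omega)$. By (1.7), (2.8) and the trace theorem,

$$|F|_0\le C\big(\|v\|_{L^4}\|\nabla v\|_{L^4}+|\Delta_*h|_{L^4}|v^+|_{L^4}+\|v\|_{7/4}\big)\le C\|v\|_{7/4}.$$

Interpolation gives (2.24).

Write the momentum equation as

$$\bar\partial_tv-\nu\Delta v=G:=-v\cdot\bar\nabla_*v-(W/\chi)Z-fv^\perp-\nabla_*P.$$

Hardy's inequality gives $\|W/\chi\|_{L^4}\le C\|\partial_yW\|_{L^4}\le C\|v\|_{7/4}$. With (2.14), we obtain

$$\|G\|^2\le CH+C\|v\|_{7/4}^2\le CH+\epsilon\|v\|_2^2+C_\epsilon D.\tag{2.26}$$

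In the flattened variables, $D=\int_\Omega a\bar\nabla v:\bar\nabla v$, where

$$a=\begin{pmatrix}hI&-y\nabla_*h\\-y\nabla_*h^{T}&h^{-1}(1+y^2|\nabla_*h|^2)\end{pmatrix}.\tag{2.27}$$

Denote the associated bilinear form at time $t$ by $a_t$. In both cases, $a_t(v(t),\phi)=-\int_\Omega h\Delta v\cdot\phi$ for every $\phi\in H^1(\Omega)$ that satisfies the Dirichlet conditions of $v$. With $\delta v=v(t')-v(t)$, we have

$$D(t')-D(t)=a_{t'}(v(t'),\delta v)+a_t(v(t),\delta v)+(a_{t'}-a_t)(v(t),v(t')).$$

Dividing by $t'-t$ and passing to the limit in distributions gives

$$D'=-2\int_{\Omega_t}\Delta v\cdot\bar\partial_tv+\int_\Omega\bar\partial_ta\,\bar\nabla v:\bar\nabla v.$$

Here $|\bar\partial_ta|\le C(|\partial_t\zeta|+|\nabla_*\partial_t\zeta|)$, and this bound does not depend on $y$. By (4.2), the last integral is at most $C(HD)^{1/2}\|v\|_2$. Thus

$$\nu D'+\|\bar\partial_tv\|^2\le\|G\|^2+C(HD)^{1/2}\|v\|_2.$$

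By Lemma 4.2(b), $\|v\|_2^2\le C(\|\bar\partial_tv\|^2+\|G\|^2+D)$. Combining these two inequalities with (2.26), for small $\epsilon$, proves (2.25). ∎

### 2.7 Proof of Theorem 2.1

By (2.2), we can choose $t_0<T$ such that $\int_{t_0}^T(1+D)dt\le\eta$ and $v(t_0)\in H^2(\Omega)$. For $t\in[t_0,T)$, the energy estimate for (1.3) in $H^{2+s}\times H^s$ and (2.14) give

$$K(t)\le CK(t_0)+C\int_{t_0}^t(K+|F|_{s-1})\,dt'.$$

Let $\kappa(t)=e+\sup_{[t_0,t]}K$. By Gronwall's inequality and (2.19),

$$\kappa(t)\le CK(t_0)+C_0\kappa(t)^{4/5}.$$

So $K$ is bounded on $[t_0,T)$. By (2.19) again, $\|v\|_{L^4}$ is bounded and $A$ is integrable there. Since $Z(t_0)\in L^4$, Proposition 2.4 bounds $\|Z\|_{L^4}$. Hence Proposition 2.5 applies on $[t_0,T)$.

The quantity $\mathcal H=m|\nabla_*\partial_t\zeta|_0^2+\langle L\nabla_*\zeta,\nabla_*\zeta\rangle$ is equivalent to $H$. By (1.3), (2.14) and (2.24),

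$$\mathcal H'=2\int_\Gamma\nabla_*P\cdot\nabla_*\partial_t\zeta\le C\mathcal H+\epsilon\|v\|_2^2+C_\epsilon D.$$

Adding (2.25), we get

$$(D+\mathcal H)'+c\big(\|v\|_2^2+\|\bar\partial_tv\|^2\big)\le C(1+D)(D+\mathcal H).$$

Since $D\in L^1(0,T)$, Gronwall's inequality shows that $H$ is bounded and $v\in\mathbb E_T$. Then $P\in L^2(0,T;H^1)$ by (2.14) and (2.24). ∎

## 3 Proof of Theorem 1.2

Let $\lambda_k=\beta|k|^4+\sigma|k|^2+g$. By the Cauchy–Schwarz inequality and (1.9),

$$|\zeta|_{L^\infty}^2\le\sum_{k\ne0}\lambda_k^{-1}\ \sum_{k\ne0}\lambda_k|\hat\zeta_k|^2\le b^2E(0)/E_*.$$

The first inequality is an equality when $\hat\zeta_k$ is proportional to $\lambda_k^{-1}$, which justifies Remark 1.1. The displayed bound gives the stated lower bound on $h$. It therefore suffices to treat a maximal solution satisfying (2.1). By Theorem 1.1, such a solution is global.

**Step 1. Decay of the energy.** Choose $\alpha\in C_c^\infty(0,h_*)$ with $\int\alpha\,dz=1$. Let $\psi=\Delta_*^{-1}\zeta$ and $\phi=\alpha(z)\nabla_*\psi$. Then

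$$-\int_{\Omega_t}\nabla_*P\cdot\phi=\int_\Gamma P\zeta.$$

Test the momentum equation with $\phi$ and use (1.3). For $\mathcal G=m\int_\Gamma\zeta\,\partial_t\zeta-\int_{\Omega_t}v\cdot\phi$, we obtain

$$\mathcal G'+\langle L\zeta,\zeta\rangle=m|\partial_t\zeta|_0^2+\int_{\Omega_t}\big(\nu\nabla v:\nabla\phi+fv^\perp\cdot\phi-v\cdot D_t\phi\big).$$

Here $D_t\phi=\alpha\nabla_*\partial_t\psi+\alpha(v\cdot\nabla_*)\nabla_*\psi+\alpha'w\nabla_*\psi$. By (2.2), $\nabla_*\psi$ and $\nabla_*^2\psi$ are bounded. By (2.4) and Poincaré's inequality, $|\partial_t\zeta|_0+\|v\|+\|w\|\le CD^{1/2}$. Hence

$$\mathcal G'+\tfrac12\langle L\zeta,\zeta\rangle\le CD,\qquad|\mathcal G|\le CE,\qquad E\le C(D+\langle L\zeta,\zeta\rangle).$$

For small $\epsilon$, the function $E+\epsilon\mathcal G$ is equivalent to $E$ and satisfies $(E+\epsilon\mathcal G)'+cE\le0$. Thus

$$E(t)+\int_t^\infty D\,dt'\le Ce^{-ct}.\tag{3.1}$$

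**Step 2. A damped equation for the surface.** Write $h=b+\zeta$ in (1.6), take the divergence, and substitute (1.3) in the term $b\Delta_*P$. This gives

$$(1-mb\Delta_*)\partial_t^2\zeta-\nu\Delta_*\partial_t\zeta-b\Delta_*L\zeta=-\nabla_*\cdot\tilde F,\qquad\tilde F=F-\zeta\nabla_*P.$$

Each Fourier mode with $k\ne0$ therefore solves $\hat\zeta_k''+d_k\hat\zeta_k'+\mu_k\hat\zeta_k=r_k$, where, uniformly in $k$,

$$d_k=\frac{\nu|k|^2}{1+mb|k|^2}\simeq1,\qquad\mu_k=\frac{b|k|^2\lambda_k}{1+mb|k|^2}\simeq|k|^4,\qquad|r_k|\le C|k|^{-1}\big|\widehat{\tilde F}_k\big|.$$

For a small fixed $\epsilon$, the quantity $e_k=|\hat\zeta_k'|^2+\mu_k|\hat\zeta_k|^2+\epsilon\operatorname{Re}(\hat\zeta_k'\overline{\hat\zeta_k})$ satisfies $e_k'+ce_k\le C|r_k|e_k^{1/2}$. For $r\in\{s,1\}$, put

$$\mathcal H_r=\sum_{k\ne0}|k|^{2r}e_k\simeq|\zeta|_{2+r}^2+|\partial_t\zeta|_r^2.$$

Then $\mathcal H_r'+c\mathcal H_r\le C|\tilde F|_{r-1}\mathcal H_r^{1/2}$. By Lemma 4.1(c) and (2.14),

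$$|\zeta\nabla_*P|_{r-1}\le C|\zeta|_2\big(\mathcal H_r^{1/2}+|F|_{r-1}\big).$$

By (3.1), $|\zeta|_2\to0$. Hence there is $t_*$ such that

$$\mathcal H_r'+c\mathcal H_r\le C|F|_{r-1}\mathcal H_r^{1/2}\qquad(t\ge t_*).\tag{3.2}$$

**Step 3. Uniform bounds.** From now on, constants may depend on the solution, but not on $t$. Increase $t_*$ so that $\int_{t_*}^\infty D\,dt\le\eta/2$. Put $\delta=\eta/8$ and $\kappa(t)=e+\sup_{[0,t]}K$.

If $t\ge t_*+3\delta$, there is $t_0\in[t-3\delta,t-2\delta]$ with $D(t_0)\le4$. Proposition 2.3, applied on $[t_0,t]$, gives

$$\sup_{[t-2\delta,t]}\|v\|_{L^4}^4+\int_{t-2\delta}^t(A+B)\,dt'\le C\kappa(t)^3,\qquad\int_{t-2\delta}^t|F|_{s-1}\,dt'\le C\kappa(t)^{4/5}.\tag{3.3}$$

Integrate (3.2) with $r=s$ from $t_*+3\delta$, and sum the second bound in (3.3) over consecutive intervals of length $2\delta$. This gives $\kappa(t)\le C+C\kappa(t)^{4/5}$, so $\kappa$ is bounded.

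We have $\|Z\|_{L^4}\le\|\xi\|_{L^4}\le CB^{1/2}$. By (3.3), each interval $[t-2\delta,t-\delta]$ therefore contains a time at which $\|Z\|_{L^4}\le C$. Proposition 2.4 then gives $\|Z(t)\|_{L^4}\le C$ for all $t\ge t_*+3\delta$.

**Step 4. Decay of the strong norms.** Proposition 2.5 now applies on $[t_*+3\delta,\infty)$. By (3.2) and (2.24),

$$\mathcal H_1'+c\mathcal H_1\le\epsilon\|v\|_2^2+C_\epsilon D.$$

Add $\epsilon_1$ times (2.25), choosing first $\epsilon_1$ and then $\epsilon$ small. The function $\mathcal Y=\mathcal H_1+\epsilon_1D$ satisfies

$$\mathcal Y'+c\mathcal Y\le CD\mathcal Y+CD.$$

Gronwall's inequality and (3.1) show that $\mathcal Y$ decays exponentially. This proves (1.10). ∎

## 4 Appendix

### 4.1 The local existence

**Proposition 4.1.** *In both cases, admissible data generate a strong solution on some interval $[0,T]$, $T>0$. Strong solutions with the same data coincide.*

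*Proof.* We drop the constraint $\partial_t\zeta+\nabla_*\cdot q=0$, define the pressure by (1.8), and recover the constraint at the end.

**The linear problem.** Let $\Delta_h$ be the Laplacian in the flattened variables, and let $\Lambda_0$ be the second-order part of $\Delta_{h_0}$. Condition (S) reads $\mathcal B_hv=0$ at $y=1$, where

$$\mathcal B_hv=h^{-1}(1+|\nabla_*h|^2)\partial_yv-\nabla_*h\cdot\bar\nabla_*v.$$

Let $\mathbb F_T=H^{1/4}(0,T;L^2(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma))$. The operator $\Lambda_0$ is uniformly elliptic with real continuous coefficients. The operator $\mathcal B_{h_0}$ is transversal to the boundary, with coefficients in $C^{3/4}$.

We use the following classical result; see [15, Chapter IV] and [5]. For $G\in L^2((0,1)\times\Omega)$, $G^+\in\mathbb F_1$ and $v_0\in H^1(\Omega)$ with $v_0^-=0$, the problem

$$\bar\partial_tv-\nu\Lambda_0v=G,\qquad v^-=0,\qquad\mathcal B_{h_0}v=G^+,\qquad v(0)=v_0\tag{4.1}$$

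has a unique solution in $\mathbb E_1$, which depends continuously on these data. The same holds with $v^+=0$ as the upper boundary condition, if $v_0^+=0$. In case (N) we use this version and omit all terms involving $\mathcal B$.

For $T\le1$, we equip $\mathbb E_T$ and $\mathbb F_T$ with the quotient norms of restrictions from $(0,1)$. The norms of the solution operator, of the trace maps and of the embeddings used below are then bounded independently of $T$.

**The fixed point map.** Let $v^*$ solve (4.1) with $G=0$ and $G^+=0$. Let $\zeta^*$ solve (1.3) with $P=0$ and data $(\zeta_0,\zeta_1)$. Let $\mathbb B$ be the set of pairs $(v,\zeta)$ that have the prescribed initial values and Dirichlet conditions and satisfy

$$\|v-v^*\|_{\mathbb E_T}+\|\zeta-\zeta^*\|_{\mathbb Z_T}\le r\le1.$$

For small $T$ we have $h\ge\frac12\min h_0$ on $\mathbb B$. Given $(v,\zeta)\in\mathbb B$, define $W$, $F$ and $P$ by (1.4), (1.7) and (1.8), and put

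$$
\begin{aligned}
\mathcal N&=h^{-1}\big[\partial_th\,v+\bar\nabla_*\cdot(hv\otimes v)+\partial_y(Wv)\big]\\
&=v\cdot\bar\nabla_*v+Wu+h^{-1}(\partial_t\zeta+\nabla_*\cdot q)v.
\end{aligned}
$$

The image of $(v,\zeta)$ consists of the solution of (1.3) with this $P$ and the solution of (4.1) with

$$G=\nu(\Delta_h-\Lambda_0)v-\mathcal N-fv^\perp-\nabla_*P,\qquad G^+=(\mathcal B_{h_0}-\mathcal B_h)v.$$

There are three kinds of terms. The constants below depend on the data.

(i) *Changes of the leading coefficients.* If $\phi\in\mathbb Z_T$ and $\phi(0)=0$, interpolation gives $|\phi(t)-\phi(t')|_{3-2\vartheta}\le C|t-t'|^\vartheta\|\phi\|_{\mathbb Z_T}$ for $0\le\vartheta\le1$. Taking $\vartheta=1/8$ and $\vartheta=7/16$, we get

$$\|(\phi,\nabla_*\phi)\|_{L^\infty_tC_x^{3/4}\,\cap\,C_t^{5/16}L_x^\infty}\le CT^{1/8}\|\phi\|_{\mathbb Z_T}.$$

The space on the left is an algebra whose elements multiply $\mathbb F_T$. The map $v\mapsto(\bar\nabla v)^+$ is bounded from $\mathbb E_T$ to $\mathbb F_T$. So $G^+$ and the second-order part of $G$ have size and Lipschitz constant at most $CT^{1/8}$ on $\mathbb B$.

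(ii) *Terms of lower order.* The functions $\nabla_*^2h$ and $\partial_th$ are bounded in $L^4(\Gamma)$ and depend linearly on $\zeta$. Hence $F$, $fv^\perp$, $\partial_th\,v$, $v\cdot\bar\nabla_*v$ and the first-order part of $\Delta_hv$ are bounded in $L^2$ by $C(1+\|v\|_1)\|v\|_{7/4}$, with the corresponding bounds for differences. Moreover,

$$\|v\|_{L^2(0,T;H^{7/4})}\le CT^{1/8}\|v\|_{\mathbb E_T}.$$

So these terms have size and Lipschitz constant at most $CT^{1/8}$ in $L^2_tL^2$. By the Lax–Milgram estimate for $\mathcal A_h$, the same holds for $P$ in $L^2_tH^1$. By Duhamel's formula, it holds for the new value of $\zeta-\zeta^*$ in $\mathbb Z_T$.

(iii) *The terms $Wu$ and $h^{-1}(\nabla_*\cdot q)v$.* Let $[v]$ be the norm of $|v|+|\bar\nabla v|$ in $L^4_tL^4_xL^2_y$. By (4.2), $[v]\le C\|v\|_{\mathbb E_T}$. We have

$$|W|+|\nabla_*\cdot q|\le C\int_0^1(|v|+|\bar\nabla v|)\,dy.$$

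So these terms have size at most $C[v]^2$ in $L^2_tL^2$, and Lipschitz constant at most $C(r+[v^*])$.

Note that $[v^*]\to0$ as $T\to0$. If we choose first $r$ and then $T$ small, the map is a contraction of $\mathbb B$ into itself.

**Recovery of the constraint.** The fixed point satisfies (1.3), (1.8), the condition (S) or (N), and

$$\bar\partial_tv+\mathcal N-\nu\Delta_hv+\nabla_*P+fv^\perp=0.$$

Multiply this equation by $h$ and integrate in $y$. The first form of $\mathcal N$ gives exactly (1.6). By (1.3), (1.6) and (1.8), the function $d=\partial_t\zeta+\nabla_*\cdot q\in C([0,T];L^2(\Gamma))$ solves $\partial_td=\nu\Delta_*d$. Admissibility gives $d(0)=0$, so $d=0$. The second form of $\mathcal N$ now shows that we have a strong solution.

Conversely, every strong solution satisfies (1.8). It is therefore a fixed point, and it lies in $\mathbb B$ when $T$ is small. This gives local uniqueness, and uniqueness follows by continuation. ∎

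### 4.2 Analytic tools

**Lemma 4.1.** *The following standard inequalities hold.*

(a) *On $\Gamma$ we have $W^{1,1}\subset L^2$, $W^{1,4/3}\subset H^{1/2}\subset L^4$ and $W^{1,8/5}\subset H^{3/4}\subset L^8$. The first embedding implies*

$$\Big|\int_0^1|\phi|^2dy\Big|_0\le C\|\phi\|_0\|\phi\|_1.\tag{4.2}$$

(b) *(Brezis–Gallouët [2].) On $\Gamma$, $|\phi|_{L^\infty}^2\le C(1+|\phi|_1^2)\log(e+|\phi|_{3/2})$.*

(c) *(Products; see [6, 12].) On $\Gamma$, $|\phi\psi|_{1/2}\le C(|\phi|_{L^\infty}+|\phi|_1)|\psi|_{1/2}$, and $|\phi\psi|_r\le C|\phi|_2|\psi|_r$ for $|r|\le1$.*

(d) *(Hardy; see [17].) If $\phi(0)=0$ and $1<p<\infty$, then $\|\phi/y\|_{L^p(0,1)}\le C_p\|\phi'\|_{L^p(0,1)}$.*

The first bound in (c) is the fractional Leibniz rule combined with $H^1\subset W^{1/2,4}$ and $H^{1/2}\subset L^4$.

**Lemma 4.2.** *Let $h\in H^3(\Gamma)$ and $h\ge h_*>0$.*

(a) *For $0\le r\le2$, $|\phi|_r\le C|\mathcal A_h\phi|_{r-2}$, where $C$ depends only on $m$, $h_*$ and $|h|_2$.*

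(b) *If $v\in H^2(\Omega)$ vanishes at $y=0$ and satisfies (S) or (N), then $\|v\|_2\le C(\|\Delta v\|+\|v\|_1)$, where $C$ depends only on $h_*$ and $|h|_{W^{2,4}}$.*

*Proof.* (a) The case $r=1$ is the Lax–Milgram lemma. For $r=2$, write $h\Delta_*\phi=m^{-1}\phi-\mathcal A_h\phi-\nabla_*h\cdot\nabla_*\phi$ and use

$$|\nabla_*h\cdot\nabla_*\phi|_0\le C|h|_2|\phi|_1^{1/2}|\phi|_2^{1/2}.$$

Duality gives $r=0$, and interpolation gives the remaining cases.

(b) We have $h\Delta v=\bar\nabla\cdot(a\bar\nabla v)$, where the matrix $a$ in (2.27) is uniformly elliptic and bounded in $W^{1,4}(\Omega)$. Condition (S) is the conormal condition for this operator. Horizontal difference quotients in the weak formulation bound $\|\bar\nabla_*\bar\nabla v\|_0$ by

$$C\big(\|\Delta v\|+\|a\|_{W^{1,4}}\|v\|_{W^{1,4}}\big).$$

The equation then gives the same bound for $\|\partial_y^2v\|_0$. We conclude with $\|v\|_{W^{1,4}}\le C\|v\|_1^{1/4}\|v\|_2^{3/4}$. ∎
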